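\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\F}{{\mathbb F}}
\newcommand{\Ga}{{\mathbb G}_{a(r)}}
\newcommand{\PP}{{\mathcal P}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\NN}{{\mathcal N}}
\newcommand{\tw}[1]{#1\{\!\{F\}\!\}}
\newcommand{\dep}{\operatorname{dp}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Fr}{\operatorname{Fr}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prob}[Thm]{Problem}
\theoremstyle{definition}
\newtheorem{Rmk}[Thm]{Remark}
\newtheorem*{teoA}{Theorem A}
\newtheorem*{teoB}{Theorem B}
\newtheorem*{teoC}{Theorem C}
\newtheorem*{teoD}{Theorem D}

\title[Sub-Hopf algebras of the odd primary Steenrod algebra]
{On the cohomology of the sub-Hopf algebras of the odd primary Steenrod algebra}
\author{Claude}
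\date{Autonomous unpublished manuscript}
\subjclass[2020]{55S10, 16T05, 20G10}

\begin{document}

\begin{abstract}
Let $p$ be an odd prime. We compute the Krull dimension of the cohomology of every
finite sub-Hopf algebra of the mod~$p$ Steenrod algebra, in particular of $A(n)$, for
which the case $p=2$ is due to Wilkerson \cite{W}. The dimension exceeds the largest
rank of an elementary sub-Hopf algebra by at most one. We also determine which profile
functions define quasi-elementary sub-Hopf algebras, and we show that the answer is
different at any two odd primes. Both results come from an explicit parametrization of
the cohomological variety.
\end{abstract}

\maketitle

\section{Introduction}

The size of a cohomology ring can often be read from small commutative subobjects. The
model is Quillen's theorem \cite{Q}: the Krull dimension of the mod~$p$ cohomology of a
finite group is the largest rank of an elementary abelian $p$-subgroup.

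The mod~$2$ Steenrod algebra follows this model. Elementary sub-Hopf algebras detect
nilpotence in the cohomology of its finite sub-Hopf algebras \cite{Lin,W}, and even in
that of the whole algebra \cite{P2}. At odd primes this detection fails, as Wilkerson
discovered in 1981 \cite{W}. This paper measures the failure, by solving two problems
that his example leaves open.

Let $p$ be odd and let $A$ be the mod~$p$ Steenrod algebra. Its dual is
$\F_p[\xi_1,\xi_2,\ldots]\otimes E(\tau_0,\tau_1,\ldots)$, with
$$\Delta\xi_n=\sum_i\xi_{n-i}^{p^i}\otimes\xi_i,\qquad
\Delta\tau_n=\tau_n\otimes1+\sum_i\xi_{n-i}^{p^i}\otimes\tau_i$$
\cite{Mil}. By \cite{AM}, the sub-Hopf algebras $B\subset A$ are the duals of the
quotients
$$B_*=\F_p[\xi_1,\xi_2,\ldots]/(\xi_1^{p^{q_1}},\xi_2^{p^{q_2}},\ldots)
\otimes E(\tau_i\mid i\in J),\qquad 0\le q_t\le\infty,$$
where
\begin{equation}\label{AM}
q_i\le j+q_{i+j}\quad\text{or}\quad q_j\le q_{i+j}\qquad\text{for all }i,j\ge1,
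\end{equation}
and where $i\in J$ and $q_j>i$ imply $i+j\in J$. The pair $(q,J)$ is the
\emph{profile} of $B$. Notice that the set of profiles does not depend on $p$. The
algebra $B$ is \emph{elementary} if and only if, for some $m\ge0$, it lies in the
algebra $E_m$ given by $q_t=0$ for $t<m$, $q_t=m$ for $t\ge m$, and $J=[m,\infty)$
\cite[2.1.7--8]{P3}.

When $B$ is finite, $H^*B=\operatorname{Ext}^*_B(\F_p,\F_p)$ is finitely generated
\cite{W}, and the first problem is the following.

\begin{Prob}\label{prob-dim}
Compute the Krull dimension of $H^*B$ from the profile of $B$.
\end{Prob}

At $p=2$, Wilkerson deduced from his detection theorem a formula for the algebras
$A(n)$. At odd primes, Nakano and Palmieri \cite{NP} proved a stratification theorem
for the variety of $H^*B$, and Benson, Iyengar, Krause and Pevtsova \cite{BIKP} proved
that nilpotence is detected on elementary supergroup schemes after extending the
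field. We know of no formula for the dimension, even for $A(n)$. To state ours, put
$$\rho_m=\sum_{t\ge m}\min(q_t,m)+\#\{i\in J\mid i\ge m\},\qquad
\rho(B)=\max_{m\ge0}\rho_m .$$
Thus $\rho_m$ is the rank (the number of generators) of $B\cap E_m$, and $\rho(B)$ is
the value that Quillen's theorem suggests. For $1\le d\le\min(l,q_l)$ put
\begin{align*}
\mu_{l,d}=d&+\#\{\alpha\mid 0<\alpha<d,\ q_{l+\alpha}\ge d-\alpha\}
+\#\{t\ge l+d\mid q_t\ge l+d\}\\
&+\sum_{t\ge l+d}\min(q_t,l)+\#\{i\in J\mid i\ge l+d\}.
\end{align*}

\begin{teoA}
For every finite sub-Hopf algebra $B\subset A$, the Krull dimension of $H^*B$ is the
largest of the numbers $\rho_m$ and $\mu_{l,d}$. It equals $\rho(B)$ or $\rho(B)+1$.
\end{teoA}
\begin{proof}
This is Theorem \ref{thm-dim}.
\end{proof}

The main examples are the algebra $A(n)$ generated by
$\beta,\PP^1,\PP^p,\ldots,\PP^{p^{n-1}}$ and the algebra $P(n)$ generated by
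$\PP^1,\PP^p,\ldots,\PP^{p^n}$.

\begin{teoB}
The Krull dimensions of $H^*A(n)$ and $H^*P(n)$ are
\begin{align*}
\dim H^*A(n)&=\left\lfloor\frac{(n+3)(n+4)}6\right\rfloor&&\text{for }n\ge4,\\
\dim H^*P(n)&=\left\lfloor\frac{(n+2)(n+3)}6\right\rfloor+1&&\text{for }n\ge2.
\end{align*}
In these ranges the dimension is $\rho+1$. For smaller $n$ it is $\rho$, namely
$1,2,4,6$ for $A(0),\ldots,A(3)$ and $1,2$ for $P(0),P(1)$.
\end{teoB}
\begin{proof}
This is Theorem \ref{thm-An}.
\end{proof}

We also list the irreducible components of the variety of $H^*P(n)$ (Proposition
\ref{components}).

The second problem concerns the algebras that replace the elementary ones. The
\emph{Serre elements} of $B$ are the nonzero classes in $H^1B$ of odd internal degree,
together with the classes $\beta\widetilde\PP^0h\in H^2B$, where $h\in H^1B$ is nonzero
of even internal degree. One calls $B$ \emph{quasi-elementary} if no product of Serre
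elements is nilpotent \cite{P1,P3}. The quasi-elementary sub-Hopf algebras of a finite
$B$ do detect nilpotence \cite{P1}, so one wants to know them.

\begin{Prob}\label{prob-qe}
Determine the profiles of the quasi-elementary sub-Hopf algebras of $A$.
\end{Prob}

At $p=2$ these algebras are the elementary ones \cite{W}. At odd primes there are
others, such as the one with $q=(1,2,1,0,\ldots)$ and $J=\emptyset$, which accounts for
the failure found by Wilkerson. Palmieri has obtained necessary conditions in
\cite{P4,P5}, and we use two of his results (Lemma \ref{bounded}).

Our criterion needs two definitions, both relative to an integer $d\ge1$. For sets
$C,U$ of nonnegative integers put
$$(C*U)(n)=\max\big(\{0\}\cup\{d-i\mid i\in C,\ n-i\in U\}\big).$$
Let $\overline\F_p\{F\}$ be the twisted polynomial ring, in which $Fa=a^pF$. A pair
$(U,U')$ of subsets of $\{0,\ldots,d-1\}$ is \emph{$p$-reciprocal} if
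$\overline\F_p\{F\}/(F^d)$ has an element $g$ with constant term $1$ such that $U$ and
$U'$ are the sets of exponents that occur in $g$ and in $g^{-1}$.

\begin{teoC}
Let $B\subset A$ be a sub-Hopf algebra, finite or not. If $B$ is elementary, it is
quasi-elementary. Otherwise let $l$ be the first index with $q_l>0$, and put $d=q_l$.
Then $B$ is quasi-elementary if and only if the following two conditions hold.
\begin{enumerate}
\item $d\le l$, $\sup_tq_t=l+d$ and $J\subset[l+d,\infty)$.
\item Let $U=\{0\le\alpha<d\mid q_{l+\alpha}=d\}$ and $T=\{t\mid q_t=l+d\}$. There are
sets $C,U'\subset\{0,\ldots,d-1\}$, with $0\in C$ and $(U,U')$ $p$-reciprocal, such
that
$$q_{l+\alpha}=(C*U)(\alpha)\ \ (0\le\alpha<d),\qquad
\max(q_t-l,0)=(U'*T)(t)\ \ (t\ge1).$$
\end{enumerate}
\end{teoC}
\begin{proof}
This is Theorem \ref{thm-qe}.
\end{proof}

All of this is combinatorial except for $p$-reciprocity, which asks for a solution of
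finitely many equations and inequations in $d-1$ unknowns. In view of Theorem A one
might hope for a criterion in which $p$ does not appear. There is none.

\begin{teoD}
For every odd prime $p_0$ there is a finite profile whose Hopf algebra is
quasi-elementary at $p_0$ and at no other odd prime.
\end{teoD}
\begin{proof}
This is Theorem \ref{thm-primes}.
\end{proof}

\begin{Rmk}
The passage from cohomology to one-parameter subgroups and commuting matrices in
Section \ref{sec-variety} is an application of the theory of Suslin, Friedlander and
Bendel \cite{SFB1,SFB2}, by standard arguments. The new step is Theorem
\ref{structure}, which solves the resulting equations.
\end{Rmk}

\noindent{\bf Notation:} The prime $p$ is odd, and $K$ is an algebraically closed
field of infinite transcendence degree over $\F_p$. Varieties are identified with their
$K$-points, and cohomology classes are homogeneous. For a commutative $K$-algebra $R$,
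$\tw R$ is the ring of series $a=\sum_{t\ge0}a_tF^t$ with $Fc=c^pF$ for $c\in R$. We
put $\supp a=\{t\mid a_t\ne0\}$, and call its least element the order of $a$. The ring
$\Lambda=\tw K$ is a domain, whose units are the series of order $0$.

\section{Commuting twisted series}\label{sec-series}

Here we solve a system of equations that will turn out to define the variety of
$H^*B$. Fix $r\ge1$, let $R=K[x]/(x^{p^r})$, and let $I\subset R$ be the space of
additive polynomials. It has the basis
$$z_s=x^{p^{r-1-s}}\quad(0\le s<r),\qquad z_s^p=z_{s-1},\quad z_0^p=0.$$
The \emph{depth} $\dep\phi$ of $\phi\in I$ is the least $d\ge0$ with $\phi^{p^d}=0$.
The elements of depth at most $d$ form the subspace $I_d$ spanned by the $z_s$ with
$s<d$. Nonzero elements of distinct depths are linearly independent.

The series with coefficients in $I$ form a $\Lambda$-bimodule, which is free on the
$z_s$ as a right module. We consider such series without constant term,
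$$X=\sum_{t\ge1}x_tF^t,\qquad x_t=\sum_sy_{t,s}z_s,$$
and use the $y_{t,s}\in K$ as coordinates. Put $\dep X=\max_t\dep x_t$, so that
$F^iX=0$ exactly when $i\ge\dep X$. We denote by $X'$ and $X''$ the images of $X$ in
$\tw{(R\otimes R)}$ under the two inclusions of $R$, and we say that $X$
\emph{commutes} if $X'X''=X''X'$. Since
$X'X''=\sum(x_i\otimes x_j^{p^i})F^{i+j}$, this means that
\begin{equation}\label{wedge}
\sum_{i+j=n}x_i\wedge x_j^{p^i}=0\quad\text{in }{\textstyle\bigwedge^2}I,
\qquad\text{for all }n.
\end{equation}

The first lemma is the geometric counterpart of the results of Palmieri recalled in
Lemma \ref{bounded}.

\begin{Lem}\label{depth}
If $X\ne0$ commutes, $l$ is its order and $d=\dep x_l$, then $d\le l$ and
$\dep X\le l+d$.
\end{Lem}
\begin{proof}
For $n=2l$, equation \eqref{wedge} says $x_l\wedge x_l^{p^l}=0$. The two factors have
different depths, so $x_l^{p^l}=0$ and $d\le l$.

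Suppose that some $x_t$ has depth greater than $l+d$, and take the least such $t$. In
\eqref{wedge} for $n=l+t$, a term with $i>l$ has $j<t$, hence $x_j^{p^i}\in I_{d-1}$.
Therefore $x_l\wedge x_t^{p^l}=0$ in $\bigwedge^2(I/I_{d-1})$. This is impossible,
because $x_l$ has depth $d$ and $x_t^{p^l}$ has depth greater than $d$.
\end{proof}

\begin{Thm}\label{structure}
Let $X\ne0$ have order $l$, and put $\phi=x_l$ and $d=\dep\phi$. If $F^lX=0$, then $X$
commutes. If $F^lX\ne0$, then $X$ commutes if and only if $d\le l$ and
\begin{align}
\sum_{\alpha=0}^{d-1}x_{l+\alpha}F^\alpha&\equiv\lambda\,\phi\,g\pmod{F^d},\label{low}\\
\sum_tx_t^{p^l}F^t&=g^{-1}\phi\,\omega\label{high}
\end{align}
for some polynomials $\lambda,g\in\Lambda$ of degree less than $d$ with constant term
$1$, and some nonzero $\omega\in\Lambda$ of order at least $l+d$. In that case
$\lambda$, $g$ and $\omega$ are unique, and $\dep X=l+d$.
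\end{Thm}
\begin{proof}
Put $Y=\sum_{\alpha\ge0}x_{l+\alpha}F^\alpha$ and $W=\sum_tx_t^{p^l}F^t$. Then
$X=YF^l$ and $F^lX=WF^l$, so $X$ commutes if and only if
\begin{equation}\label{YW}
Y'W''=Y''W'.
\end{equation}
This holds if $W=0$. If \eqref{low} and \eqref{high} hold, the coefficients of $W$ have
depth at most $d$, with equality for the first nonzero one. Hence $\dep X=l+d$ and
$F^dW=0$, and
$$Y'W''=\lambda\phi'g\,g^{-1}\phi''\omega=\lambda\phi'\phi''\omega .$$
The last expression is symmetric, so $X$ commutes.

Conversely, suppose that $X$ commutes and $W\ne0$. By Lemma \ref{depth}, $d\le l$ and
the coefficients of $W$ lie in $I_d$. Write $Y=\sum_sz_sY_s$ and $W=\sum_{s<d}z_sW_s$
with $Y_s,W_s\in\Lambda$, and compare the coefficients of $z_{d-1}'$ in \eqref{YW}. On
the right, $Y''W'=\sum_\alpha x_{l+\alpha}''F^\alpha W'$, and $F^\alpha W$ does not
involve $z_{d-1}$ if $\alpha>0$. We obtain
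$$Y_{d-1}W=\phi\,W_{d-1}.$$
The constant term $c$ of $Y_{d-1}$ is the coefficient of $z_{d-1}$ in $\phi$, which is
nonzero. Setting $g=c^{-1}Y_{d-1}$ and $\omega=c^{-1}W_{d-1}$ we get \eqref{high}, and
$\omega\ne0$. Since $F^d\phi=0$, we may discard the terms of $g$ of degree at least
$d$.

Now substitute \eqref{high} in \eqref{YW}. As $\tw{(R\otimes R)}$ is a free right
module over the domain $\Lambda$, we can cancel $\omega$, and we find
$Y'g^{-1}\phi''=Y''g^{-1}\phi'$. If $Yg^{-1}=\sum\theta_\alpha F^\alpha$, this says
that $\theta_\alpha\wedge\phi^{p^\alpha}=0$ for all $\alpha$. For $\alpha<d$ we have
$\phi^{p^\alpha}\ne0$, so $\theta_\alpha=\lambda_\alpha\phi^{p^\alpha}$ with
$\lambda_\alpha\in K$ and $\lambda_0=1$. This is \eqref{low}, with
$\lambda=\sum_{\alpha<d}\lambda_\alpha F^\alpha$. By \eqref{low}, $\dep x_t\le d\le l$
for $t<l+d$. Thus $W$, and with it $\omega$, has order at least $l+d$.

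For uniqueness, the coefficient of $z_{d-1}$ in $\lambda\phi g$ is $cg$. So \eqref{low}
determines $g$, and then $\lambda$, and \eqref{high} determines $\omega$.
\end{proof}

A commuting series with $F^lX\ne0$ will be said to have \emph{type} $(l,d)$. The
coordinates $y_{t,s}$ with $t\ge l+d$ and $s<l$ do not occur in \eqref{low} or
\eqref{high}, so they are arbitrary. The other coordinates are determined by
$(\phi,\lambda,g,\omega)$, and the next lemma gives the resulting depths.

\begin{Lem}\label{star}
Let $\phi=\sum_{s<d}\phi_sz_s$ have depth $d$, and let $a,b\in\Lambda$. The coefficient
of $F^n$ in $a\phi b$ has depth $\delta=(\supp a*\supp b)(n)$. If $a$ and $b$ have
coefficients in $\overline\F_p$ and the $\phi_s$ are algebraically independent over
$\overline\F_p$, then this coefficient involves every $z_s$ with $s<\delta$.
\end{Lem}
\begin{proof}
The coefficient is $\sum_{i<d}a_ib_{n-i}^{p^i}\phi^{p^i}$, and $\phi^{p^i}$ has depth
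$d-i$. Its $z_s$-coordinate is $\sum_{i<d-s}a_ib_{n-i}^{p^i}\phi_{s+i}^{p^i}$, which is
a nonzero polynomial in $\phi_0,\ldots,\phi_{d-1}$ when $s<\delta$.
\end{proof}

\section{The cohomological variety}\label{sec-variety}

In this section $B$ has bounded profile, and $r\ge\sup_tq_t$. We relate $H^*B$ to the
set $V(B)$ of pairs $(X,v)$, with $v\in K^J$, such that
$$X\text{ commutes},\qquad\dep x_t\le q_t\text{ for all }t,\qquad
v_i=0\text{ for }i<\dep X .$$

Let $G=\Spec\F_p[\xi_t]/(\xi_t^{p^{q_t}})$. We identify its points with the series
$f=1+\sum\xi_tF^t$ such that $\xi_t^{p^{q_t}}=0$. The group law is then the opposite of
the product of series, a distinction that does not affect homomorphisms from a
commutative group. Let $S=\F_p[a_i\mid i\in J]$, where $a_i$ is the class of $\tau_i$,
be the cohomology of the exterior part of $B$. If a point $v$ of $\Spec S$ is written
as $\sum v_iF^i$, then $f$ acts on it by $v\mapsto vf$. We have an isomorphism of
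algebras
\begin{equation}\label{CE}
H^*B\cong H^*(G;S).
\end{equation}
Indeed, $B_*$ is graded by the number of $\tau$'s, and this grading leaves no room for
differentials or extensions in the Cartan--Eilenberg spectral sequence (compare
\cite[Theorem 4.4.3]{R}).

We recall what we need from \cite[Theorems 1.5 and 1.14]{SFB1} and \cite[Theorem
5.2]{SFB2}. Let $\Ga$ be the $r$-th Frobenius kernel of the additive group, with
coordinate $x$. For an infinitesimal group scheme $\Gamma$ of height at most $r$ over
a field $k$, the homomorphisms $\Ga\to\Gamma$ form an affine scheme $V_r(\Gamma)$ of
finite type. There is a natural algebra map
$$\psi\colon H^{ev}(\Gamma;k)\longrightarrow k[V_r(\Gamma)],$$
whose kernel is nilpotent and whose image contains all $p^r$-th powers. If $h$ is a
primitive function on $\Gamma$, then the value of $\psi(\beta\widetilde\PP^0[h])$ at
$f$ is, up to sign, the $p$-th power of the coefficient of $x^{p^{r-1}}$ in $h\circ f$.
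This is the definition of $\psi$ for $\Gamma=\Ga$, combined with naturality.

\begin{Lem}\label{support}
Let $\Gamma$ be as above, over $K$, and let it act linearly on a finite dimensional
space with coordinate ring $\Sigma=K[a_1,\ldots,a_n]$. Put
$\Sigma'=K[a_1^{p^r},\ldots,a_n^{p^r}]$. Then $H^*(\Gamma;\Sigma)$ is a finite module
over $H^{ev}(\Gamma;K)\otimes\Sigma'$. Its support, viewed in $V_r(\Gamma)\times K^n$,
is the set of pairs $(f,v)$ such that $f$ fixes $v$.
\end{Lem}
\begin{proof}
The ring $\Sigma'$ consists of invariants, and finiteness is \cite[Theorem 1.5]{FS}.
Let $M$ be a finite $\Sigma'$-module with a $\Sigma'$-linear action of $\Gamma$, and
let $u\in\Sigma'$ be a non-zero-divisor on $M$. Then $H^*(\Gamma;M/uM)$ is an extension
of the kernel of $u$ on $H^*(\Gamma;M)$ by its cokernel. By Nakayama's lemma, its
support is the intersection of the support of $H^*(\Gamma;M)$ with $\{u=0\}$. We apply
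this to the regular sequence $(a_i-v_i)^{p^r}$, with quotient $\Sigma_v$. It follows
that the fibre over $v$ of the required support is the support of
$H^*(\Gamma;\Sigma_v)$. This is the zero set of the kernel of the ring map
$H^{ev}(\Gamma;K)\to H^*(\Gamma;\Sigma_v)$.

Let $\Gamma_v$ be the stabilizer of $v$. The orbit $\Gamma/\Gamma_v$ is defined in
$\Spec\Sigma_v$ by a nilpotent invariant ideal. Hence the map
$$H^*(\Gamma;\Sigma_v)\longrightarrow H^*(\Gamma;K[\Gamma/\Gamma_v])=H^*(\Gamma_v;K)$$
has nilpotent kernel. So the fibre is the zero set of the kernel of restriction to
$\Gamma_v$, and by naturality of $\psi$ this is the closed subset $V_r(\Gamma_v)$.
\end{proof}

The \emph{additive part} of an element of $R$ is obtained by keeping only the
monomials $x^{p^k}$. We apply this to series and to matrices entry by entry.

\begin{Lem}\label{onepar}
Taking additive parts is a bijection from the homomorphisms $f\colon\Ga\to G$ over $K$
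to the commuting series $X$ with $\dep x_t\le q_t$. It is given by polynomials in both
directions. Moreover, $f$ fixes $v$ if and only if $v_i=0$ for $i<\dep X$.
\end{Lem}
\begin{proof}
To $a\in\tw R$ attach the infinite upper triangular matrix $M(a)$ with entry
$a_t^{p^s}$ in position $(s,s+t)$, for $s,t\ge0$. Then $M$ is an injective ring map.
Its image consists of the upper triangular matrices on which two ring maps agree: the
map $\sigma$ that deletes the first row and column, and the map $\Fr$ that raises the
entries to the $p$-th power. Let $\mathfrak b$ be the space of matrices over $K$
supported in the positions $(s,s+t)$ with $t\ge1$ and $s<q_t$. It is stable under
$\sigma$, and closed under products by \eqref{AM}. Thus $M$ identifies $G$ with the
subgroup of $1+\mathfrak b$ on which $\sigma=\Fr$.

The homomorphisms $\Ga\to1+\mathfrak b$ are the products of truncated exponentials
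$$f=\prod_{k<r}\exp(x^{p^k}\gamma_k),$$
where the $\gamma_k\in\mathfrak b$ commute and $\gamma_k^p=0$. This is
\cite[Proposition 1.2]{SFB1}, and it holds in any associative algebra because the dual
of the Hopf algebra $R$ is $K[u_0,\ldots,u_{r-1}]/(u_k^p)$. In particular $f$ is
determined by its additive part $\gamma=\sum x^{p^k}\gamma_k$. The homomorphisms
$\sigma f$ and $\Fr f$ have additive parts $\sigma\gamma$ and $\Fr\gamma$. So $f$ has
values in $G$ if and only if $\gamma=M(X)$ for a series $X$, and the condition
$\gamma_k\in\mathfrak b$ then reads $\dep x_t\le q_t$.

The $\gamma_k$ commute if and only if $\gamma'\gamma''=\gamma''\gamma'$, that is, if
and only if $X$ commutes. In that case $\gamma_k^p=0$ is automatic. Indeed, if $X\ne0$
has order $l$, then $X'X''$ has no terms below $F^{2l}$, and $F^{2l}X=0$ by Lemma
\ref{depth}. So $X'X''X'''=0$ over $R^{\otimes3}$, which gives $\gamma_k^3=0$, and
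$p\ge3$.

Last, regard $v$ as a row vector. It is fixed by $f$ if and only if all $v\gamma_k$
vanish, that is, if and only if $vX=0$. If $v$ has order $i$, it is a unit of $\Lambda$
times $F^i$, so this means $F^iX=0$.
\end{proof}

When $\xi_t^{p^s}$ is nonzero and primitive in $B_*$, we put
$b_{t,s}=\beta\widetilde\PP^0[\xi_t^{p^s}]$. The next fact is a standard consequence of
the May filtration.

\begin{Lem}\label{serre}
Up to nonzero scalars, the Serre elements of $B$ are the classes $b_{t,s}$ and the
classes $a_i$ with $\tau_i$ primitive in $B_*$.
\end{Lem}
\begin{proof}
By \eqref{CE}, the classes of odd internal degree in $H^1B$ are the invariant linear
forms in the $a_i$, and the $a_i$ have distinct degrees. Those of even internal degree
are the primitives $h$ of $\F_p[G]$. Filter $\F_p[G]$ by giving the monomial
$\prod(\xi_t^{p^s})^{e_{t,s}}$, $0\le e_{t,s}<p$, the weight $\sum e_{t,s}(2t-1)$. The
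associated graded Hopf algebra is cocommutative, and its primitives are spanned by the
$\xi_t^{p^s}$, which have distinct degrees. So, up to a scalar, $h=\xi_t^{p^s}+h_1$
with $h_1$ of weight at most $2t-2$. In weight $2t-2$ the reduced coproduct of $h_1$ is
symmetric. Hence so is
\begin{equation}\label{coprod}
\overline\Delta\xi_t^{p^s}=\sum_{0<j<t}\xi_{t-j}^{p^{s+j}}\otimes\xi_j^{p^s}.
\end{equation}
Comparing the exponents in the two factors shows that this sum vanishes. Then $h_1$ is
a primitive of the same degree and smaller weight, so $h_1=0$.
\end{proof}

We attach to $b_{t,s}$ the coordinate $y_{t,s}$ of $V(B)$, and to $a_i$ the coordinate
$v_i$.

\begin{Prop}\label{variety}
Let $B$ have bounded profile.
\begin{enumerate}
\item If $B$ is finite, then $\dim H^*B=\dim V(B)$. If moreover $J=\emptyset$, then
$V(B)$ is homeomorphic to the variety of $H^{ev}B\otimes K$.
\item A set of Serre elements has no nilpotent product if and only if there is a point
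of $V(B)$ at which all the attached coordinates are nonzero.
\end{enumerate}
\end{Prop}
\begin{proof}
Part (1) follows from \eqref{CE}, Lemmas \ref{support} and \ref{onepar}, and the
properties of $\psi$.

For (2), write $B_*$ as the union of the finite sub-Hopf algebras generated by the
$\xi_t$ and $\tau_i$ with $t,i\le n$. Then $H^*B$ is the colimit of their cohomology
rings, and each of these has the form $H^*(G_n;S_n)$ as in \eqref{CE}. Let
$Z_n\subset V_r(G_n)\times\Spec S_n$ be the $\F_p$-scheme of pairs $(f,v)$ with $f$
fixing $v$, and let $\mathcal O$ be the colimit of the rings $\F_p[Z_n]$. We have
$\psi(b_{t,s})=\pm y_{t,s}^{p^{s+1}}$. By Lemma \ref{support}, a product of Serre
elements is nilpotent at stage $n$ if and only if the product of the attached
coordinates is nilpotent on $Z_n$. So it is nilpotent in $H^*B$ if and only if that
product is nilpotent in $\mathcal O$. Hence no product is nilpotent exactly when some
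prime of $\mathcal O$ contains none of the attached coordinates. As $\mathcal O$ is
countable, each of its primes is the kernel of a map $\mathcal O\to K$. These maps are
the points of $V(B)$, by Lemma \ref{onepar}.
\end{proof}

\section{The Krull dimension problem}\label{sec-dim}

We now solve Problem \ref{prob-dim}, so $B$ is finite throughout this section. We begin
by cutting $V(B)$ into pieces. The subset $V_m=V(B\cap E_m)$ is a linear space of
dimension $\rho_m$. Let $V_{l,d}$ be the set of points $(X,v)$ with $X$ of type
$(l,d)$. It is empty unless $1\le d\le\min(l,q_l)$. If $X=0$, or if $X$ has order $l$
and $F^lX=0$, then $(X,v)\in V_{\dep X}$. Therefore
\begin{equation}\label{pieces}
V(B)=\bigcup_mV_m\ \cup\ \bigcup_{l,d}V_{l,d}.
\end{equation}

Fix $l,d$ with $1\le d\le\min(l,q_l)$. Among the coordinates $y_{t,s}$ ($s<q_t$) and
$v_i$ ($i\in J$) we single out three groups, which span linear spaces
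\begin{align*}
\LL&:\quad y_{t,s}\text{ with }l\le t<l+d,\ s<d;\\
\HH&:\quad y_{t,s}\text{ with }t\ge l+d,\ l\le s<l+d;\\
\NN&:\quad y_{t,s}\text{ with }t\ge l+d,\ s<l,\text{ and }v_i\text{ with }i\ge l+d.
\end{align*}
Since $\LL\times\NN\subset V_l$ and $\HH\times\NN=V_{l+d}$, we have
\begin{equation}\label{rho}
\dim\NN+\max(\dim\LL,\dim\HH)\le\rho(B).
\end{equation}
By Theorem \ref{structure}, $V_{l,d}=Z\times\NN$ with $Z\subset\LL\times\HH$. The
points of $Z$ correspond bijectively to the quadruples $(\phi,\lambda,g,\omega)$ for
which \eqref{low} and \eqref{high} respect the bounds $\dep x_t\le q_t$. This
parametrization is polynomial once the coordinates of $\HH$ are raised to the power
$p^l$, so it preserves dimensions. Let $Z_1\subset Z$ be the part where $g=1$.

\begin{Lem}\label{gone}
We have $\mu_{l,d}\le\rho(B)+1$. If $Z_1$ is nonempty, then
$\dim(Z_1\times\NN)=\mu_{l,d}$. If it is empty, then $\mu_{l,d}\le\rho(B)$.
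\end{Lem}
\begin{proof}
Write $\mu_{l,d}=d+e+c+\dim\NN$, where
$$e=\#\{\alpha\mid0<\alpha<d,\ q_{l+\alpha}\ge d-\alpha\},\qquad
c=\#\{t\ge l+d\mid q_t\ge l+d\}.$$
For $g=1$ the equations read $x_{l+\alpha}=\lambda_\alpha\phi^{p^\alpha}$ and
$x_t^{p^l}=\omega_t\phi$. So $\phi$ is any element of depth $d$, exactly $e$ of the
$\lambda_\alpha$ with $\alpha>0$ and $c$ of the $\omega_t$ may be nonzero, and the only
other condition is $\omega\ne0$. Thus $Z_1$ is empty if $c=0$, and has dimension
$d+e+c$ otherwise.

Clearly $\dim\LL\ge d+e$ and $\dim\HH\ge cd$. By \eqref{rho}, the first inequality gives
$\mu_{l,d}\le\rho(B)+c$, which settles the cases $c=0,1$. If $c\ge2$, then
$$d+e+c\le2d-1+c\le cd+1\le\dim\HH+1,$$
and \eqref{rho} applies again.
\end{proof}

The rest of $Z$ never increases the dimension.

\begin{Lem}\label{gnotone}
$\dim\big((Z\setminus Z_1)\times\NN\big)\le\max(\rho(B),\mu_{l,1})$.
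\end{Lem}
\begin{proof}
Divide $Z\setminus Z_1$ into finitely many parts according to the supports of
$\lambda$, $g$ and $\omega$. Consider a nonempty part, on which these supports have
$a$, $b$ and $k$ elements. Then $a\le d$, $2\le b\le d$, and the dimension $\delta$ of
the part satisfies
$$\delta\le d+(a-1)+(b-1)+k.$$
We apply Lemma \ref{star} at one of its points. The element $x_{l+\alpha}$ has depth
$d$ for $\alpha\in\supp g$, and is nonzero for $\alpha\in\supp\lambda$. The element
$x_t^{p^l}$ has depth $d$ for $t\in\supp\omega$. It is also nonzero for
$t=i+\max\supp\omega$, where $i<d$ is the least positive element of $\supp g$, because
$i\in\supp g^{-1}$. Consequently
$$\dim\LL\ge bd+a-b,\qquad\dim\HH\ge kd+1,$$
and at least $k+1$ indices $t\ge l+d$ have $q_t>l$.

Suppose that $d=2$. Then $\delta\le4+k$, $l\ge2$ and $q_{l+1}\ge2$. From the definition
of $\mu_{l,1}$,
$$\mu_{l,1}\ge1+(k+1)+\min(q_{l+1},l)+\dim\NN\ge\delta+\dim\NN .$$

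Suppose that $d\ge3$. By \eqref{rho} it is enough to show that
$\delta\le\max(\dim\LL,\dim\HH)$. If $k\ge3$, then
$\delta\le3d-2+k\le kd+1\le\dim\HH$. If $k\le2$, we use
$$\dim\LL-\delta\ge(b-1)(d-2)-k.$$
The right side is negative only for $(b,d,k)=(2,3,2)$. In that case $\delta\le a+5$ and
$\dim\HH\ge7$, so we may assume $a=3$. Then $\supp\lambda=\{0,1,2\}$, and $\supp g$ is
$\{0,1\}$ or $\{0,2\}$. By Lemma \ref{star} the depths of $x_l,x_{l+1},x_{l+2}$ are
$3,3,2$ or $3,2,3$, so $\dim\LL\ge8\ge\delta$.
\end{proof}

Theorem A follows at once.

\begin{Thm}\label{thm-dim}
The Krull dimension of $H^*B$ is the largest of the numbers $\rho_m$ and $\mu_{l,d}$,
and $\rho(B)\le\dim H^*B\le\rho(B)+1$.
\end{Thm}
\begin{proof}
Combine Proposition \ref{variety}(1), the decomposition \eqref{pieces}, and Lemmas
\ref{gone} and \ref{gnotone}.
\end{proof}

We turn to the examples. Both have $q_t=\max(N+1-t,0)$, with $N=n$ and
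$J=\{0,\ldots,n\}$ for $A(n)$, and with $N=n+1$ and $J=\emptyset$ for $P(n)$.

\begin{Thm}\label{thm-An}
The Krull dimensions of $H^*A(n)$ and $H^*P(n)$ are as stated in Theorem B.
\end{Thm}
\begin{proof}
If $2m>N+1$, then $V_m\subset V_{m'}$ with $m'=\max(N+1-m,0)$. So $\rho$ is attained in
the range $2m\le N+1$, in which
$$\sum_{t\ge m}\min(q_t,m)=\sum_{s=0}^{m-1}(N+1-m-s)=\frac{m(2N+3-3m)}2 .$$
For $m\ge2$ in this range $q_{m-1}\ge1$, and the definitions give
$\mu_{m-1,1}=\rho_m+1$. By Theorem \ref{thm-dim}, the dimension is $\rho+1$ whenever
$\rho$ is attained at such an $m$. Notice also that $V_{l,d}$ is empty unless
$2(l+d)\le N+1$, since it requires $q_t\ge l+d$ for some $t\ge l+d$.

For $P(n)$ we have $\rho_m-\rho_{m-1}=n+4-3m$. So the maximum is attained at
$m=\lfloor(n+4)/3\rfloor$, and substituting gives
$\rho=\lfloor(n+2)(n+3)/6\rfloor$. This $m$ is at least $2$ when $n\ge2$. For $n\le1$
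all the $V_{l,d}$ are empty.

For $A(n)$ we have to add $n+1-m$ to the sum above, and $\rho_m-\rho_{m-1}=n+2-3m$. So
the maximum is attained at $m=\lfloor(n+2)/3\rfloor$, and
$\rho=\lfloor(n+3)(n+4)/6\rfloor-1$. This $m$ is at least $2$ when $n\ge4$. For $n\le2$
all the $V_{l,d}$ are empty. For $n=3$ only $V_{1,1}$ occurs, and its dimension is
$\rho_2+1=6=\rho$.
\end{proof}

\begin{Prop}\label{components}
Let $n\ge2$ and $k=\lfloor n/2\rfloor+1$. The irreducible components of $V(P(n))$ are
the closures of the $V_{l,d}$ with $1\le d\le l$ and $l+d\le k$, except that
$V_{k-1,1}$ is omitted when $n$ is even and $n\ge6$. Their number is
$\lfloor k^2/4\rfloor$, or one less in the exceptional case.
\end{Prop}
\begin{proof}
Put $m=l+d\le k$ and $c=N+2-2m\ge1$. The bounds $\dep x_t\le q_t$ force
$\supp\omega\subset[m,N+1-m]$. By Lemma \ref{star} they impose nothing else: the
coefficient of $F^t$ in $g^{-1}\phi\omega$ is then zero or has depth at most
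$d-(t-(N+1-m))=N+1-t-l$, and $q_t\ge d$ for $t<m$. So $V_{l,d}$ is irreducible, of
dimension
$$3d-2+c+\sum_{s=0}^{l-1}(N+1-m-s).$$
The closure of $V_{m-1,1}$ is a linear space that contains $V_m$, and for $m=2$ also
$V_0$ and $V_1$. So it only remains to find the inclusions
$V_{l,d}\subset\overline{V_{l',d'}}$ with $(l,d)\ne(l',d')$.

Put $m'=l'+d'$. On $\overline{V_{l',d'}}$ we have $x_t=0$ for $t<l'$, $\dep x_t\le d'$
for $t<m'$, and $\dep X\le m'$. Some point of $V_{l,d}$ has $x_l\ne0$ and $\dep x_m=m$.
An inclusion therefore gives $l'\le l$ and $m\le m'$. If $m<m'$, then
$m\le d'\le l'\le l$, which is absurd. Hence $m=m'$ and $d'>d$. Replacing $(l,d)$ by
$(l-1,d+1)$ changes the dimension by $3-c-d$. The two pieces are disjoint irreducible
constructible sets, so an inclusion requires the dimension to increase strictly. This
forces $c=d=1$, and $m\ge2d'\ge4$. That is the exceptional case, with $m=k$.

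In that case consider the space $\LL\times\HH\times\NN$ attached to $(k-2,2)$. As
$q_t=\max(2k-t,0)$, only the equations \eqref{wedge} of index $2k-2$ and $2k-1$ are
nontrivial on it. So each component of its intersection with $V(P(n))$ has codimension
at most $2$ in it. But $V_{k-1,1}$ lies in this space with codimension $3$, so its
closure is not a component.
\end{proof}

\section{The classification problem}\label{sec-qe}

This last section deals with Problem \ref{prob-qe}. The reduction to bounded profiles
is due to Palmieri, and rests on the following two statements, valid for every $B$. Let
$D\subset A$ be given by $q_t=t$ and $J=[0,\infty)$.
\begin{itemize}
\item[(a)] The kernel of $H^*B\to H^*(B\cap D)$ consists of nilpotent elements
\cite[Theorem 1]{P5}.
\item[(b)] Let $t<n$. Suppose that $q_i\le s$ for $i<t$, that $q_t=s+1$, that
$q_i\le k$ for $i<n$, and that $q_n>k$. If $k>s+t$, then $b_{t,s}b_{n,k}$ is nilpotent
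\cite[Lemma 2.5]{P5}.
\end{itemize}

\begin{Lem}[Palmieri]\label{bounded}
A quasi-elementary sub-Hopf algebra of $A$ has bounded profile.
\end{Lem}
\begin{proof}
We may assume $q\ne0$. Let $l$ be the first index with $q_l>0$, and put $d=q_l$. If
$d>l$, then $b_{l,l}$ is nilpotent by (a). So $d\le l$. If some $q_n$ exceeds $l+d$ and
$n$ is the first such index, then $b_{l,d-1}b_{n,l+d}$ is nilpotent by (b).
\end{proof}

\begin{Thm}\label{thm-qe}
A sub-Hopf algebra $B\subset A$ is quasi-elementary if and only if it is elementary or
satisfies conditions (1) and (2) of Theorem C.
\end{Thm}
\begin{proof}
All the algebras in question have bounded profile, so Proposition \ref{variety}(2)
applies.

Suppose that $B$ is quasi-elementary. If $q=0$, then $B\subset E_0$. Otherwise let $l$
be the first index with $q_l>0$, and put $d=q_l$ and $m=\max_tq_t$. Choose
$(X,v)\in V(B)$ at which the coordinates attached to all Serre elements are nonzero. A
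nonzero term of \eqref{coprod} has $j\ge l$, $t-j\ge l$ and $s+j<m$. Hence
\begin{equation}\label{nonzero}
y_{t,s}\ne0\qquad\text{if }s<q_t\text{ and either }t<2l\text{ or }s\ge m-l.
\end{equation}
In particular $X$ has order $l$, $\dep x_l=d$ and $\dep X=m$. If $i$ is the least
element of $J$, then $\tau_i$ is primitive, so $v_i\ne0$. Thus $J\subset[m,\infty)$.

If $m\le l$, it follows that $B\subset E_m$. If $m>l$, then $X$ has type $(l,d)$, so
$d\le l$ and $m=l+d$, which proves (1). Since $l+d\le2l$ and $m-l\le l$, we get from
\eqref{nonzero} that
$$\dep x_{l+\alpha}=q_{l+\alpha}\quad(0\le\alpha<d),\qquad
\dep x_t^{p^l}=\max(q_t-l,0)\quad(t\ge1).$$
Let $\lambda,g,\omega$ be as in Theorem \ref{structure}. Lemma \ref{star} shows that
$U=\supp g$ and $T=\supp\omega$, and that (2) holds with $C=\supp\lambda$ and
$U'=\supp g^{-1}\cap[0,d-1]$.

For the converse we find a point of $V(B)$ at which every $y_{t,s}$ with $s<q_t$ and
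every $v_i$ with $i\in J$ is nonzero. If $B\subset E_m$, set all of them equal to $1$.
Now assume (1) and (2). The set $T$ is nonempty, and $T\subset[l+d,\infty)$ because
$q_t\le d$ for $t<l+d$. Choose $\lambda,g,\omega$ with coefficients in $\overline\F_p$
and supports $C,U,T$, where $\lambda$ has constant term $1$ and $g$ realizes the
$p$-reciprocal pair $(U,U')$. Choose $\phi=\sum_{s<d}\phi_sz_s$ with algebraically
independent coefficients. Define a series $X$ of order $l$ by \eqref{low} and
\eqref{high}, giving each remaining coordinate $y_{t,s}$ ($t\ge l+d$, $s<l$) the value
$1$ if $s<q_t$ and $0$ otherwise. Then $X$ commutes and $\dep X=l+d$, by Theorem
\ref{structure}. By (2) and Lemma \ref{star}, $y_{t,s}\ne0$ exactly when $s<q_t$. By
(1) we may take $v_i=1$ for all $i\in J$.
\end{proof}

\begin{Rmk}
Palmieri points out in \cite{P5} that the nilpotence of $b_{t,s}b_{n,k}$ is unknown in
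some cases not covered by (b). Let $B$ have bounded profile and satisfy the hypotheses
on $q$ in (b), and let $k\ge t$. Then $b_{t,s}b_{n,k}$ is non-nilpotent if and only if
$$s<t\qquad\text{and}\qquad k\le s+t<\min(n,q_n).$$
Indeed, suppose that $y_{t,s}y_{n,k}\ne0$ at a point of $V(B)$. Then $X$ has order
$l\le t\le k$, so it has a type $(l,d)$ with $t\le k<l+d$. By \eqref{low},
$s<\dep x_t\le d\le q_l$, which forces $l=t$ and $d=s+1$. Thus $s<t$ and $k\le s+t$.
The order $n'$ of $\omega$ satisfies $l+d\le n'\le n$ and $q_{n'}\ge l+d>k$, so $n'=n$
and $s+t<\min(n,q_n)$. Conversely, under these inequalities take
$X=\theta^{p^t}F^t+\theta F^n$ with $\theta=z_0+\cdots+z_{s+t}$, and $v=0$.
\end{Rmk}

It remains to prove Theorem D. We first exhibit a pair that is reciprocal at just one
odd prime.

\begin{Lem}\label{pair}
Let $p_0$ be an odd prime, $j=6p_0-5$, $d=3j$ and $U=\{0,3,j\}$. There is a set
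$U'\subset\{0,\ldots,d-1\}$ such that $(U,U')$ is $p$-reciprocal if and only if
$p=p_0$.
\end{Lem}
\begin{proof}
At any odd prime $p$, write $g=1+u+w$ with $u=aF^3$, $w=bF^j$ and $ab\ne0$. Then
$g^{-1}=\sum_k(-1)^k(u+w)^k$. As $j$ is prime to $3$, an integer less than $3j$ has at
most one expression $3e+je'$ with $e,e'\ge0$. So the term of degree $3+j$ of $g^{-1}$
is $uw+wu$. Suppose that it vanishes. Then $(u+w)^2=u^2+w^2$, and $u^2$ commutes with
$w^2$. The term of degree $d-1=3(2p_0-2)+2j$ comes from
$(u+w)^{2p_0}=(u^2+w^2)^{p_0}$, so it equals $p_0\,u^{2p_0-2}w^2$. It vanishes if and
only if $p=p_0$.

At $p=p_0$ take $b=1$ and $a\ne0$ with $a^{p^j}=-a$, so that $uw+wu=0$. Let $U'$ be the
support of $g^{-1}$ modulo $F^d$. The pair $(U,U')$ is $p_0$-reciprocal. Since $U'$
contains neither $3+j$ nor $d-1$, it is not $p$-reciprocal for any other $p$.
\end{proof}

\begin{Thm}\label{thm-primes}
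For every odd prime $p_0$ there is a finite profile whose Hopf algebra is
quasi-elementary if and only if $p=p_0$.
\end{Thm}
\begin{proof}
Take $d,U,U'$ from Lemma \ref{pair}. Put $J=\emptyset$ and
$$q_t=\begin{cases}
d&\text{if }t-d\in U,\\
2d-i&\text{if }t=2d+i\text{ with }i\in U',\\
d&\text{for the other }t\text{ with }2d\le t<5d,\\
0&\text{otherwise.}
\end{cases}$$
We check \eqref{AM} for a pair of indices $i,j$. It is clear if $q_j=0$ or $q_i\le j$.
Otherwise $d\le j<q_i\le2d$, so $2d\le i<3d$ and $q_{i+j}=d\ge q_j$. Thus $(q,J)$ is a
profile.

Here $l=d$ and $\max_tq_t=2d$, so the algebra is not elementary and satisfies condition
(1) of Theorem C. In condition (2), the set $U$ is the given one and $T=\{2d\}$. The
first equation holds with $C=\{0\}$. The second holds for the given $U'$ and for no
other set. So the algebra is quasi-elementary exactly when $(U,U')$ is $p$-reciprocal,
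that is, when $p=p_0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AM} J.F. Adams and H.R. Margolis, \emph{Sub-Hopf-algebras of the Steenrod
algebra}, Proc. Cambridge Philos. Soc. \textbf{76} (1974), 45--52.

\bibitem{BIKP} D. Benson, S.B. Iyengar, H. Krause and J. Pevtsova, \emph{Detecting
nilpotence and projectivity over finite unipotent supergroup schemes}, Selecta Math.
(N.S.) \textbf{27} (2021).

\bibitem{FS} E.M. Friedlander and A. Suslin, \emph{Cohomology of finite group schemes
over a field}, Invent. Math. \textbf{127} (1997), 209--270.

\bibitem{Lin} W.H. Lin, \emph{Cohomology of sub-Hopf-algebras of the Steenrod algebra},
J. Pure Appl. Algebra \textbf{10} (1977/78), 101--113.

\bibitem{Mil} J. Milnor, \emph{The Steenrod algebra and its dual}, Ann. of Math. (2)
\textbf{67} (1958), 150--171.

\bibitem{NP} D.K. Nakano and J.H. Palmieri, \emph{Support varieties for the Steenrod
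algebra}, Math. Z. \textbf{227} (1998), 663--684.

\bibitem{P1} J.H. Palmieri, \emph{A note on the cohomology of finite dimensional
cocommutative Hopf algebras}, J. Algebra \textbf{188} (1997), 203--215.

\bibitem{P2} J.H. Palmieri, \emph{Quillen stratification for the Steenrod algebra},
Ann. of Math. (2) \textbf{149} (1999), 421--449.

\bibitem{P3} J.H. Palmieri, \emph{Stable homotopy over the Steenrod algebra}, Mem.
Amer. Math. Soc. \textbf{151} (2001), no. 716.

\bibitem{P4} J.H. Palmieri, \emph{A note on quasi-elementary sub-Hopf algebras of the
polynomial part of the odd primary Steenrod algebra}, arXiv:2410.00170.

\bibitem{P5} J.H. Palmieri, \emph{Toward Quillen stratification for the odd primary
Steenrod algebra}, arXiv:2611.04013.

\bibitem{Q} D. Quillen, \emph{The spectrum of an equivariant cohomology ring I, II},
Ann. of Math. (2) \textbf{94} (1971), 549--602.

\bibitem{R} D.C. Ravenel, \emph{Complex cobordism and stable homotopy groups of
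spheres}, Academic Press, 1986.

\bibitem{SFB1} A. Suslin, E.M. Friedlander and C.P. Bendel, \emph{Infinitesimal
$1$-parameter subgroups and cohomology}, J. Amer. Math. Soc. \textbf{10} (1997),
693--728.

\bibitem{SFB2} A. Suslin, E.M. Friedlander and C.P. Bendel, \emph{Support varieties for
infinitesimal group schemes}, J. Amer. Math. Soc. \textbf{10} (1997), 729--759.

\bibitem{W} C. Wilkerson, \emph{The cohomology algebras of finite dimensional Hopf
algebras}, Trans. Amer. Math. Soc. \textbf{264} (1981), 137--150.

\end{thebibliography}

\end{document}
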